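\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary proof that variational completeness\\
and hyperpolarity agree on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodski and Thorbergsson proved that an isometric action of a compact Lie
group on a compact symmetric space is variationally complete if and only if
it is hyperpolar. We prove both implications using only textbook Riemannian
geometry. The main step is a slope bound for one positive concave function
on a half-line.
\end{abstract}

\section{Introduction}

Let a compact Lie group $G$ act isometrically on a complete connected
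Riemannian manifold $M$ of dimension $n$. Write $\nu_p$ for the normal space
at $p$ of the orbit $Gp$. An \emph{action field} is a Killing field induced
by $G$, or its restriction to a geodesic. If $K$ is an action field and
$\gamma$ is a geodesic, then $\ip{K}{\gamma'}$ is constant. So a geodesic that
is orthogonal to an orbit at one time is orthogonal to the orbits at all
times. Such a geodesic is called \emph{transversal}. A Jacobi field is
\emph{transversal} if it comes from a variation through transversal geodesics.

The action is \emph{variationally complete} \cite{BS} if every transversal
Jacobi field that is tangent to the orbits at two different times is an action
field. It is \emph{hyperpolar} if it has a \emph{flat section}: a connected
flat submanifold that meets every orbit, always orthogonally. As in \cite{GT},
a section need not be closed or properly embedded.

\begin{theorem}[Gorodski--Thorbergsson \cite{GT}]
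An isometric action of a compact Lie group on a compact symmetric space is
variationally complete if and only if it is hyperpolar.
\end{theorem}

\paragraph{Known proofs.}
Conlon \cite{C} proved ``if'' on every complete manifold, and \cite{GT} quotes
his result. Di Scala and Olmos \cite{DO} gave a short proof of ``only if'' for
representations. The proof in \cite{GT} splits off a torus factor, lifts the
action to a Lie group and then to a Hilbert space of paths, and adapts
\cite{DO} there.

The simplest earlier proof that we know is due to Lytchak and Thorbergsson
\cite{LT1}; see also the accounts in \cite[\S5]{ABT} and
\cite[Lecture~3]{G}. It applies to all complete manifolds of nonnegative
sectional curvature. It uses Wilking's transversal Jacobi equation \cite{W}
and the rigidity of nonnegatively curved Jacobi equations without conjugate
points to show that the O'Neill tensor vanishes. It then passes from the
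integrable horizontal distribution on the regular set to global sections.
A further proof \cite{LT2} first shows that $M/G$ is a Riemannian orbifold.

\paragraph{What is new.}
Our contribution is the proof. Given a unit vector normal to an orbit of
maximal dimension and a number $T>0$, we extend the vector along a transversal
geodesic to a field $X$ that is normal to the orbits and satisfies
\[
 \int_0^\infty\bigl(3|X'|^2+\ip{R(X,\gamma')\gamma'}{X}\bigr)\,dt\le\frac1T .
\]
Letting $T\to\infty$ shows directly that $\exp_p(\nu_p)$ is a flat section.
The argument needs no lifting, transversal Jacobi equation, O'Neill tensor,
comparison or splitting theorem, or integrability theorem. Torus factors and
disconnected groups need no separate treatment. Section~2 contains this
argument, which replaces the whole proof in \cite{GT}. Section~3 gives a
short proof of Conlon's implication for compact symmetric spaces, without
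slice representations, so that neither half of the theorem is quoted.

\paragraph{Borrowed ideas.}
The field $X$ is a ``virtual Jacobi field'' of Verdiani and Ziller. Its
smoothness and the concavity of $1/|X|$ are due to them
\cite[Theorem~A]{VZ}, and we prove both below in a few lines. They use this
concavity to recover Wilking's splitting theorem for Jacobi fields. Sending a
base point to infinity in the absence of conjugate points is a classical device
of Hopf \cite{Ho}. The last step of Section~3 follows Conlon's idea.

\medskip
Along a geodesic $\gamma$ we write $Rv=R(v,\gamma')\gamma'$, so the Jacobi
equation is $J''=-RJ$. In nonnegative curvature, and in particular on a compact
symmetric space, $R$ is symmetric and positive semidefinite. Hence
$\ip{Rv}{v}=0$ implies $Rv=0$.

\section{Variationally complete implies hyperpolar}

\begin{proposition}
Suppose that $M$ has nonnegative sectional curvature and that the action is
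variationally complete. Let $Gp$ be an orbit of maximal dimension and let
$\xi,y\in\nu_p$ be unit vectors. Let $Y$ be the parallel field along
$\gamma(t)=\exp_p(t\xi)$ with $Y(0)=y$. Then $Y(t)\in\nu_{\gamma(t)}$ and
$RY(t)=0$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Fix $T>0$. Let $\Lambda$ be the space of Jacobi fields along $\gamma$ that come
from variations through geodesics leaving the orbit $G\gamma(-T)$ orthogonally
at time $-T$. As for any submanifold \cite[Ch.~10, \S4]{dC}, these are the
Jacobi fields for which, at time $-T$, $J$ is tangent and $J'+SJ$ is normal,
where $S$ is the shape operator in the direction $\gamma'$. So
$\dim\Lambda=n$. Since $S$ is symmetric and $\ip{I'}{J}-\ip{I}{J'}$ is constant
for Jacobi fields,
\begin{equation}\label{sym}
 \ip{I'}{J}=\ip{I}{J'}\qquad\text{for all }I,J\in\Lambda .
\end{equation}
The space $\Lambda$ contains all action fields. By variational completeness,
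\begin{equation}\label{vc}
 \text{every $J\in\Lambda$ that vanishes at some time $s>-T$ is an action field.}
\end{equation}
Call $t$ \emph{nonfocal} if the evaluation map $\Lambda\to T_{\gamma(t)}M$ is
bijective.

\medskip\noindent
\emph{Step 1. There is a smooth field $X$ along $\gamma|_{(-T,\infty)}$ with
$X(0)=y$ and}
\begin{equation}\label{def}
 \ip{X(t)}{J(t)}=\ip{y}{J(0)}\qquad\text{for all }J\in\Lambda,\ t>-T .
\end{equation}

Given $s>-T$, choose a basis $J_1,\dots,J_n$ of $\Lambda$ whose first $k$
members span the fields vanishing at $s$. Put $E_i=J_i/(t-s)$ for $i\le k$ and
$E_i=J_i$ for $i>k$. These fields are smooth, and their values at $s$ are
\[
 J_1'(s),\dots,J_k'(s)\qquad\text{and}\qquad J_{k+1}(s),\dots,J_n(s).
\]
Each list is linearly independent, and the two lists are orthogonal by
\eqref{sym}. So the $E_i$ form a frame near $s$, and all $t\ne s$ near $s$ are
nonfocal. Define $X$ near $s$ by $\ip{X}{E_i}=\ip{y}{J_i(0)}$. For $i\le k$ the
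right side is zero by \eqref{vc}, so $X$ satisfies \eqref{def}. These local
solutions agree on overlaps, because \eqref{def} determines $X$ at the nonfocal
times, which are dense.

To see that $X(0)=y$, it suffices to check that $0$ is nonfocal. Otherwise, by
\eqref{vc}, some nonzero action field in $\Lambda$ vanishes at $0$. The action
fields then form a subspace of $\Lambda$ of dimension greater than $\dim Gp$.
Evaluating them at a nonfocal time gives an orbit of dimension greater than
$\dim Gp$, a contradiction.

Taking $J(0)=y$ in \eqref{def} shows that $X$ never vanishes. Taking $J$ to be
an action field shows that $X(t)\in\nu_{\gamma(t)}$.

\medskip\noindent
\emph{Step 2. The function $g=\ip{X}{X'}$ satisfies}
\begin{equation}\label{id}
 g'=3|X'|^2+\ip{RX}{X}.
\end{equation}

By continuity it suffices to check this at a nonfocal time $t$. Choose
$J\in\Lambda$ with $J(t)=X(t)$. For every $I\in\Lambda$, the derivative of
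\eqref{def} together with \eqref{sym} gives, at time $t$,
\[
 \ip{X'}{I}=-\ip{X}{I'}=-\ip{J}{I'}=-\ip{J'}{I}.
\]
Hence $J'(t)=-X'(t)$. Differentiating \eqref{def} twice now gives, at time $t$,
\[
 0=\ip{X}{J}''=\ip{X''}{X}-2|X'|^2-\ip{RX}{X}.
\]
Since $g'=|X'|^2+\ip{X''}{X}$, this is \eqref{id}.

\medskip\noindent
\emph{Step 3. Let $T\to\infty$.}

Put $u=1/|X|$. Then $u'=-u^3g$. Since $u^2g^2\le|X'|^2$ by Cauchy--Schwarz,
\eqref{id} gives
\[
 u''=-u^3\,(g'-3u^2g^2)\le0 .
\]
So $u$ is positive and concave on $(-T,\infty)$, with $u(0)=1$. Its tangent
lines lie above its graph and are therefore positive on $(-T,\infty)$. This
forces $u'\ge0$ everywhere and $u'(0)\le1/T$. That is, $g\le0$ and
$g(0)\ge-1/T$. Hence, for every $b>0$,
\begin{equation}\label{est}
 \int_0^b\bigl(3|X'|^2+\ip{RX}{X}\bigr)\,dt=g(b)-g(0)\le\frac1T .
\end{equation}
In particular $|X(t)-Y(t)|\le\int_0^t|X'|\le\sqrt{t/T}$ for $t\ge0$. Thus
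$X\to Y$ uniformly on $[0,b]$ as $T\to\infty$. Each $X$ is normal to the
orbits, so $Y$ is too. Finally \eqref{est} gives $\int_0^b\ip{RY}{Y}\,dt=0$,
so $RY=0$.
\end{proof}

\begin{proof}[Proof of ``only if'' in the Theorem]
Take $p,\xi,y,Y$ as in the Proposition. Since $Y'=0$ and $RY=0$, the Jacobi
field with initial value $0$ and initial derivative $y$ is $tY(t)$ for $t\ge0$.
Therefore
\[
 d(\exp_p)_{t\xi}\,y=Y(t)\in\nu_{\gamma(t)} .
\]
So $\exp_p\colon\nu_p\to M$ is an isometric immersion of a Euclidean space,
everywhere orthogonal to the orbits. Its image meets every orbit, because a
shortest geodesic from $Gp$ to that orbit is normal to $Gp$ and can be moved by
$G$ to start at $p$.

It remains to see that the image is a submanifold. Identify $T_pM$ with the
summand $\mathfrak p$ in the Cartan decomposition of the Lie algebra of the
compact group $\mathrm{Isom}(M)$. Then $\exp_p\xi=e^\xi p$ and
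$R(y,\xi)\xi=-\mathrm{ad}_\xi^2\,y$ \cite[Ch.~IV, \S\S3--4]{He}. Since
$\mathrm{ad}_\xi$ is skew-symmetric for an invariant inner product, the
Proposition gives $[\xi,y]=0$ for all $\xi,y\in\nu_p$. Thus $\exp_p|_{\nu_p}$
is the orbit map of an action of the vector group $\nu_p$. The stabilizer
$\Gamma$ of $p$ is discrete, since this map is an immersion. We obtain an
injective isometric immersion of the flat manifold $\nu_p/\Gamma$, and its
image is a flat section.
\end{proof}

\begin{remark}
Symmetry was used only in the last paragraph. If sections are allowed to be
immersed, the argument therefore also proves the theorem of \cite{LT1} for
compact groups acting on any complete manifold of nonnegative sectional
curvature.
\end{remark}

\section{Hyperpolar implies variationally complete}

\begin{proof}[Proof of ``if'' in the Theorem]
Let $M$ be a compact symmetric space and let $\Sigma$ be a flat section.

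\medskip\noindent
\emph{Step 1. For a dense set of $x\in M$, we have $\ip{R(w,v)v}{w}=0$ for all
$v,w\in\nu_x$.}

The action map $G\times\Sigma\to M$ is onto, and its regular values are dense
by Sard's theorem. Let $x$ be a regular value. After moving $\Sigma$ by an
element of $G$, we have $x\in\Sigma$ and $T_x\Sigma=\nu_x$. Every action field
$K$ is normal to $\Sigma$, and $\nabla K$ is skew-symmetric. So the second
fundamental form $B$ of $\Sigma$ satisfies
\[
 \ip{B(v,v)}{K}=-\ip{v}{\nabla_vK}=0 .
\]
The vectors $K(x)$ fill the normal space of $\Sigma$ at $x$, so $B_x=0$. As
$\Sigma$ is flat, the Gauss equation gives the claim.

\medskip\noindent
\emph{Step 2. Every unit speed transversal geodesic $\gamma$ has a point $q$ at
which $Rw=0$ for all $w\in\nu_q$.}

Let $f$ be the distance from $G\gamma(0)$ and let $q=\gamma(\varepsilon)$. For
small $\varepsilon>0$, the function $f$ is smooth near $q$ and
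$\nabla f(q)=\gamma'(\varepsilon)$. Let $h$ be the distance from $Gq$. Both
functions are $G$-invariant, so their gradients are normal to the orbits. By
Step~1 and continuity,
\[
 \ip{R(\nabla h,\nabla f)\nabla f}{\nabla h}=0
\]
on the open set where both are smooth. For a unit vector $w\in\nu_q$ and small
$s>0$, this set contains $\exp_q(sw)$, and there
$\nabla h=\frac{d}{ds}\exp_q(sw)$. Letting $s\to0$ gives $\ip{Rw}{w}=0$, so
$Rw=0$.

\medskip\noindent
\emph{Step 3. Conclusion.}

Shift the parameter so that $q=\gamma(0)$. Let $W$ be any parallel field along
$\gamma$ with $W(0)\in\nu_q$. The curvature tensor is parallel, so $RW=0$ at
all times. Hence $\ip{J}{W}$ is an affine function of $t$ for every Jacobi
field $J$. For an action field this function vanishes at $0$ and is bounded,
since $M$ is compact. It therefore vanishes identically, so $W$ is everywhere
normal to the orbits.

Now let $J$ be a transversal Jacobi field along $\gamma$ that is tangent to the
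orbits at two different times. Each affine function $\ip{J}{W}$ has two zeros,
so it vanishes identically. In particular $J(0)\in T_q(Gq)$. Choose an action
field $K_0$ with $K_0(0)=J(0)$, and put $I=J-K_0$. Then $I(0)=0$. Also
$\ip{I}{W}\equiv0$ for all $W$, so $I'(0)\perp\nu_q$.

On the other hand, let $\gamma_\alpha$ be a variation through transversal
geodesics that induces $J$, and let $K$ be an action field. Differentiating
$\ip{\gamma_\alpha'}{K}=0$ in $\alpha$ gives
\[
 \ip{J'}{K}=-\ip{\gamma'}{\nabla_JK}=\ip{J}{K'} .
\]
The same holds for the transversal field $K_0$, and hence for $I$. At $t=0$ it
says that $I'(0)\perp T_q(Gq)$. So $I(0)=I'(0)=0$, and $J=K_0$ is an action
field.
\end{proof}

\end{document}
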